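\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\mj}[1]{[\![#1]\!]}
\newcommand{\R}{\mathbb{R}}

\title{{\sf Exact Linearisation of the}\\ {\sf $U(1)^3$ Model for Euclidean Quantum Gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $U(1)^3$ model has the hypersurface deformation algebra of Euclidean gravity, but its constraints are at most linear in the connection. Bakhoda and Thiemann used this to obtain physical Hamiltonians in closed form. These are self-interacting and non-local, and their equations of motion were left unsolved.

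We show that near flat space the model is a parametrised free field theory. An explicit nonlinear Fourier transform sends the triad to a transverse trace free tensor $q$ and four embedding variables $Y$. The transform and its inverse are power series which converge for small, decaying, real analytic data on $\R^3$. After the induced canonical transformation the constraints say that the momentum of $Y$ vanishes. The tensor $q$ and its momentum $p$ form a complete set of Dirac observables, and the physical Hamiltonian is exactly $-\int p\cdot\curl q$. No gauge has to be fixed. A variant of the transform solves the Cauchy problem in the axial gauge of Bakhoda and Thiemann.
\end{abstract}

\section{Introduction}\label{s1}

The Hamiltonian constraint of Euclidean gravity is quadratic in the connection, and its Poisson algebra closes with structure functions. Smolin's weak coupling limit \cite{Smolin} removes the first difficulty and keeps the second. The gauge group becomes $U(1)^3$, while the hypersurface deformation algebra and two propagating degrees of freedom survive. This has made the model a standard laboratory for loop quantum gravity \cite{TV}.

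Bakhoda and Thiemann \cite{BT} reduced the model on $\R^3$ in several gauges and found the physical Hamiltonians in closed form. In their preferred gauge for the connection and the triad, called MLA-ETTA, the Hamiltonian is non-polynomial and non-local, and the triad obeys one nonlinear equation of fourth order. They left open both the solution of that equation and the search for a simpler Hamiltonian.

Later work has mainly concerned quantisation. Thiemann \cite{T} represented the exponentiated constraints in a Narnhofer--Thirring representation, using the Taylor series of the classical flow as input. He also found Dirac observables labelled by constant symmetric trace free matrices. Fock quantisation and renormalisation are treated in \cite{RT}, and a geometric time variable in \cite{BM}. To our knowledge, neither the general solution of the reduced dynamics nor a complete explicit set of Dirac observables has been given. The possibility of an explicit infinite dimensional algebra of observables was raised already in \cite{Smolin}.

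In this paper we obtain both in a neighbourhood of flat space.
\begin{enumerate}
\item We construct mutually inverse, convergent power series relating the triad $E$ to a transverse trace free tensor $q$ and an embedding $Y$ (Theorem \ref{th1}).
\item With $p,P$ the momenta conjugate to $q,Y$, the constraints become $P=0$. The Dirac observables are $q$ and $p$, and the physical Hamiltonian is the local quadratic expression $h=-\int d^3x\,p\cdot\curl q$ (Theorem \ref{th2}).
\item The MLA-ETTA Hamiltonian of \cite{BT} is canonically equivalent to a quadratic one. This solves its equations of motion (Theorem \ref{th3}).
\end{enumerate}
Thus the model admits a decomposition into embedding variables and true degrees of freedom of the kind proposed by Kucha\v r \cite{Kuchar}, and the true degrees of freedom are free.

Several ingredients are borrowed. The triad equations of the model are those of self-dual gravity \cite{AJS,Smolin}, which have a Lax form \cite{MN}. Our map from $(q,Y)$ to $E$ is a Euclidean version of Newman's good cut construction \cite{Newman}, and the argument of Lemma \ref{le3} goes back to Penrose \cite{Penrose}. Its tree expansion is known from the perturbiner literature \cite{RS,AMS,Miller}, from which we also take the use of nilpotent plane waves. A formal inverse scattering solution of the second heavenly equation in split signature was given in \cite{MS}. Canonical transformations of self-dual theories to free fields have been used perturbatively in light cone gauge \cite{Mansfield,AT}; see \cite{Miller2} for a recent review. The use of exponential solutions attached to a complex null vector is familiar from inverse problems \cite{SU}.

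What we add is the map in the other direction, from Cauchy data in an arbitrary gauge to $(q,Y)$, together with the proof that both maps converge and invert each other. The main obstacle is that the Lax equation contains a denominator which vanishes exactly at the momentum where the observable is read off. We remove it by solving for the level surfaces of the Lax eigenfunction and using the Gauss constraint.

The results have a definite scope. The triad must be real analytic and close to the flat one, and its deviation must decay slightly faster than $1/r$. The $1/r$ tail allowed by the boundary conditions of \cite{BT} is therefore not covered. Some assumption like analyticity is needed, because the evolution is elliptic and fails to exist for some smooth data \cite{Bryant}. All our theorems are classical.

\medskip
The paper is laid out as follows.

Section \ref{s2} recalls the model and the MLA-ETTA Hamiltonian and fixes the function spaces.

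Section \ref{s3} collects the facts on power series that we need.

Section \ref{s4} constructs the two transforms and proves that they are inverse to each other.

Section \ref{s5} derives the reduced dynamics, first without gauge fixing and then in the MLA-ETTA gauge.

Section \ref{s6} lists what remains open. The estimates are proved in Appendix \ref{appA}.

\section{Review of the $U(1)^3$ model}\label{s2}

\subsection{Constraints and their flow}

We use the conventions of \cite{BT} with $\kappa=1$. Thus $\{E^a_j(x),A^k_b(y)\}=\delta^a_b\delta^k_j\delta(x,y)$ and $\dot f=\{h,f\}$. We solve the Gauss constraint from the start by writing
\begin{equation}
E^a_j=\delta^a_j+e^a_j,\qquad \partial_ae^a_j=0,
\end{equation}
and by taking $A^j$ modulo gradients. The 2-forms $\omega^j=\frac12\epsilon_{abc}E^a_j\,dx^b\wedge dx^c$ are then closed.

Put $B_j=\curl A^j$ and $H^j_a=\det(E)(E^{-1})^j_a$. The remaining constraints are $C_0=B^a_jH^j_a$ and $C_l=\epsilon_{jkl}B^a_jH^k_a$. For a densitised lapse and shift $N=(N^0,N^l)$ we define
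\begin{equation}\label{CN}
\theta^j(N)=N^0H^j+\epsilon_{jkl}H^kN^l,\qquad C[N]=\int d^3x\;A^j\cdot\curl\theta^j(N).
\end{equation}
The flow of $C[N]$ on the triad is
\begin{equation}\label{flow}
\delta_NE_j=-\curl\theta^j(N),\qquad\text{that is,}\qquad \delta_N\omega^j=-d\theta^j(N).
\end{equation}
If $N$ decays, then $C[N]=\int N^\mu C_\mu$ and the flow is a gauge transformation. If $N$ tends to a constant $N_\infty$, then $C[N]$ generates an asymptotic translation. The physical Hamiltonian is the value of $C[N]$ on the constraint surface for $N_\infty=(1,0,0,0)$.

We have
\begin{equation}\label{alg}
\theta^j_a(N)\,E^a_k=\det(E)\,(N^0\delta_{jk}+\epsilon_{jkl}N^l).
\end{equation}
Hence three 1-forms $\theta^j$ are of the form $\theta^j(N)$, for a unique $N$, if and only if $\theta^j\wedge\omega^k+\theta^k\wedge\omega^j$ is proportional to $\delta^{jk}$.

\subsection{The MLA-ETTA Hamiltonian}\label{s2.2}

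In this gauge $e_1=e_2=0$, and $v:=e_3$ is an arbitrary divergence free vector field. The multipliers found in \cite[Sec.~4.2.1]{BT} are those for which $\theta^1=dx$ and $\theta^2=dy$. By (\ref{alg}) these two conditions determine $N$ and give
\[
\theta^3=dz-v_a\,dx^a+\frac{|v|^2}{1+v^z}\,dz .
\]
The physical Hamiltonian of \cite{BT} and its equation for the triad are therefore
\begin{equation}\label{hBT}
h=-\int d^3x\;A^3\cdot V(v),\qquad \dot v=V(v):=\curl\Big(v-\frac{|v|^2}{1+v^z}\,\hat z\Big).
\end{equation}
The non-local form given there results from setting $A^3_z=0$ and eliminating $v^z$ by the Gauss constraint.

\subsection{Function spaces}

We write $f(x)=\int d^3k\,\hat f(k)\ex^{ik\cdot x}$ and define the norm at \emph{width} $s\in\R$ by
\begin{equation}\label{norm}
\|f\|_s=\int d^3k\;\ex^{s|k|}\,|\hat f(k)|_k .
\end{equation}
Here $|\hat f|_k=|\hat f|/|k|$ for the divergence free fields $e,v$ and for the fields $q,w$ introduced below. For all other fields $|\hat f|_k=|\hat f|$. The norm $|\cdot|$ on complex tensors is the Hermitian one, and for a pair $(q,Y)$ we add the two norms. For $s\ge0$ the scalar functions of finite norm form a Banach algebra $\mathcal F_s$.

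A triad with $\|e\|_\sigma\le\rho$ is analytic for $|{\rm Im}\,x|<\sigma$ and obeys $\sup|e|\le\rho/\sigma$. So it is non-degenerate for $\rho<\sigma$. The norm allows $\hat e\sim|k|^{-2+\eta}$ at small $k$ for any $\eta>0$, which corresponds to a tail $r^{-1-\eta}$.

A \emph{momentum of width $s$} is a bounded linear functional for the norm $\|\cdot\|_{-s}$, under the pairing $\langle A,e\rangle=\int d^3x\,A^j_ae^a_j$. For a transverse connection this means that $|k|\ex^{s|k|}|\hat A(k)|$ is bounded. The $r^{-2}$ tail of $A$ in \cite{BT} is thus allowed.

\section{Power series with measurable kernels}\label{s3}

Consider fields whose Fourier transform at $k$ lies in a finite dimensional space $V_k$ with norm $|\cdot|_k$. A \emph{series} $K$ is a sequence of symmetric multilinear maps
\[
K_r(k_1,\dots,k_r):V_{k_1}\times\dots\times V_{k_r}\to V'_{k_1+\dots+k_r},\qquad r\ge1,
\]
which are measurable and defined for almost all momenta. It acts by
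\begin{equation}
\widehat{K(f)}(k)=\sum_{r\ge1}\frac1{r!}\int\prod_{I=1}^rd^3k_I\;\delta\Big(k-\sum_Ik_I\Big)\,K_r\big(\hat f(k_1),\dots,\hat f(k_r)\big).
\end{equation}
Sums, products and compositions of series are series. So is the shift $f(x+g(x))$ of one series by another, defined by Taylor expansion.

Identities between series can be checked by finite algebra. Take commuting symbols $\varepsilon_1,\dots,\varepsilon_r$ with $\varepsilon_I^2=0$, and generic momenta $k_1,\dots,k_r$. For non-empty $S\subset\{1,\dots,r\}$ put $\varepsilon_S=\prod_{I\in S}\varepsilon_I$ and $k_S=\sum_{I\in S}k_I$. Generic momenta have non-zero, pairwise non-parallel $k_S$. A \emph{test field} is a sum $\sum_Sf_S\,\varepsilon_S\,\ex^{ik_S\cdot x}$, and its \emph{top component} is $f_{\{1,\dots,r\}}$. Series map test fields to test fields. The top component of $K(\sum_If_I\varepsilon_I\ex^{ik_I\cdot x})$ is $K_r(f_1,\dots,f_r)$, so two series agree if they agree on such inputs.

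To control convergence we fix a function $\phi(k)\ge0$ and define, for $s\ge0$, the majorant
\begin{equation}
\mj{K}_s=\sum_{r\ge1}\frac1{r!}\int\|K_r(k_1,\dots,k_r)\|\prod_{I=1}^r\ex^{s|k_I|}\phi(k_I)\,d^3k_I .
\end{equation}
Then $\|K(f)\|_s\le\mj K_s$ for $\phi=|\hat f|_k$. If the majorants converge, Fubini's theorem turns identities between series into identities between maps. If $K$ depends on a direction $n\in S^2$, then $\|K_r\|$ denotes the supremum over those $n$ for which it is defined, unless we say otherwise.

\begin{Lemma}\label{le1}
(i) If $K_1(k)$ is invertible for almost all $k$, then every left inverse series of $K$ is also a right inverse.

(ii) For series with values in spaces with unweighted norm,
\[
\mj{fg}_s\le\mj f_s\mj g_s,\qquad \mj{f(x+g(x))}_s\le\mj f_{s+\mj g_s},\qquad \mj{\nabla f}_s\le\frac{\mj f_{s+\delta}}{\ex\,\delta}.
\]

(iii) Let $g=R(g)$, where the order $r$ part of $R(g)$ involves only lower orders of $g$. Suppose that $\mj{R(g')}_s\le\Theta(s+\mj{g'}_s)$ for all series $g'$, with $\Theta$ non-decreasing. If $\Theta(s+c)\le c$, then $\mj g_s\le c$.

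(iv) Let $0\le\sigma'\le\sigma$, and suppose that $\mj K_{\sigma'}\le C\rho$ whenever $\int\ex^{\sigma|k|}\phi\le\rho$. Then $K$ is holomorphic on the ball $\|f\|_\sigma<\rho$. For $\|f\|_\sigma\le\rho/2$ and $|s|\le\sigma'$ its derivative obeys
\[
\|DK(f)f'\|_s\le2C\|f'\|_{s+\sigma-\sigma'} .
\]
\end{Lemma}

\begin{proof}
(i) A right inverse is found by solving $K\circ K'={\rm id}$ order by order. It equals any left inverse by associativity.

(ii) The first bound is immediate. For the other two, bound each derivative by $\sum_I|k_I|$. Then sum the Taylor series, respectively use $y\le\ex^{\delta y}/(\ex\delta)$.

(iii) The truncation of $g$ at order $r+1$ is a truncation of $R$ applied to the truncation at order $r$. So the bound follows by induction.

(iv) The series converges uniformly on the ball. Take $\phi=|\hat f|_k+\phi'$ with $\int\ex^{\sigma|k|}\phi'=\rho/2$. The part of $\mj K_{\sigma'}$ that is linear in $\phi'$ is at most $2C\int\ex^{\sigma|k|}\phi'$, and by homogeneity this holds for every $\phi'\geq0$. Now choose $\phi'=\ex^{(s-\sigma')|k|}|\hat f'|_k$ and use $s|\sum_Ik_I|\le s|k_1|+\sigma'\sum_{I\ge2}|k_I|$.
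\end{proof}

\section{The nonlinear Fourier transform and its inverse}\label{s4}

For spinors $\lambda,\chi\in\mathbb C^2$ put $[\lambda,\chi]=\lambda_1\chi_2-\lambda_2\chi_1$ and $\check\lambda=(-\bar\lambda_2,\bar\lambda_1)$. With the Pauli matrices $\tau$, a unit spinor defines
\[
n=\lambda^\dagger\tau\lambda,\qquad m=[\lambda,\tau\lambda]/\sqrt2 .
\]
For $\lambda=(1,0)$ these are $\hat z$ and $(1,i,0)/\sqrt2$. By $SU(2)$ covariance,
\[
m\cdot m=m\cdot n=0,\qquad m\cdot\bar m=1,\qquad n\times m=-im .
\]
The direction $n$ fixes $m$ up to a phase, which cancels in all final formulae. We denote the mean over $n\in S^2$ by $\av$, so that $\av(\bar m^jm^k)=\delta^{jk}/3$.

Every $k\neq0$ can be written in two ways as $k=\nu n$, with $\nu=\pm|k|$. A transverse trace free symmetric tensor has the decomposition
\begin{equation}\label{TT}
\hat q^a_j(k)=\sum_\pm\alpha_\pm(k)\,\bar m^a\bar m_j .
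\end{equation}
On each term the curl acts as multiplication by $-\nu$. We usually drop the subscript $\pm$, and $\int_\pm$ includes the sum over it.

\subsection{From the triad to the free data}\label{s4.1}

For each $n$ consider the divergence free complex vector field
\[
L=m^jE_j=m+\ell,\qquad \ell=m^je_j .
\]
We look for a function $U=n\cdot x+g$ with $LU=0$. Direct iteration produces the denominator $m\cdot k$. It vanishes for $k$ parallel to $n$, and we shall need exactly these momenta.

We therefore describe $U$ by its level surfaces. Define $\xi$ and $J$ by
\begin{equation}\label{xiJ}
U(x+\xi(x)n)=n\cdot x,\qquad J=\int_0^{\xi(x)}\ell(x+\zeta n)\,d\zeta=\sum_{l\ge1}\frac{\xi^l}{l!}\,\partial_n^{\,l-1}\ell .
\end{equation}
Write $x'=x+\xi n$, and let $\perp$ denote the part orthogonal to $n$. Differentiating the first relation gives $(1+\partial_n\xi)\nabla U(x')=n-\nabla_\perp\xi$. The Gauss constraint gives
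\[
\nabla_\perp\cdot J=\ell(x')\cdot\nabla_\perp\xi-n\cdot\ell(x')+n\cdot\ell(x).
\]
Together these yield
\begin{equation}\label{key}
(1+\partial_n\xi)\,(LU)(x')=n\cdot\ell-m\cdot\nabla\xi-\nabla_\perp\cdot J .
\end{equation}
Accordingly we define series $\xi_n$ and $g_n$ in $e$ by the recursions
\begin{equation}\label{rec}
\xi_n=(m\cdot\nabla)^{-1}\big(n\cdot\ell-\nabla_\perp\cdot J\big),\qquad g_n(x)=-\xi_n\big(x+g_n(x)\,n\big).
\end{equation}
The small denominator is now harmless. Indeed $|m\cdot k|=|k_\perp|/\sqrt2$, and both numerators contain a factor $|k_\perp|$. For $n\cdot\ell$ this holds because $k\cdot\hat\ell=0$.

The transform $\Psi:e\mapsto(q,Y)$ is defined by (\ref{TT}) and
\begin{equation}\label{Psi}
\alpha(k)=m\cdot\hat\ell(k)+i\nu\,m\cdot\hat J(k)\quad(k=\nu n),\qquad (Y^0,\vec Y)=\av\big[(-i,3n)\,g_n\big].
\end{equation}
In the first formula each kernel of $J$ is evaluated with $n$ along its total momentum. This is well defined, since $J$ contains $\xi$ only at proper partial sums of the momenta. To second order,
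\[
\alpha(k)=m\cdot\hat\ell(k)+i\nu\,\big[(m\cdot\ell)\,(m\cdot\nabla)^{-1}(n\cdot\ell)\big]^\wedge(k)+O(e^3).
\]
The next lemma says that, kernel by kernel,
\[
\alpha(k)=(2\pi)^{-3}\int d^3x\,(m\cdot\ell)\,\ex^{-i\nu U}.
\]
This is the Fourier integral with the flat phase $n\cdot x$ replaced by $U$.

\begin{Lemma}\label{le2}
Let $e$ and $g$ be test fields such that $U=n\cdot x+g$ solves $LU=0$.

(i) If $n$ is parallel to no $k_S$, then $g=g_n$.

(ii) If $k_1+\dots+k_r=\nu n$, then the top component of $\alpha$ is the mean value over $x$ of the coefficient of $\varepsilon_1\cdots\varepsilon_r$ in $(m\cdot\ell)\,\ex^{-i\nu U}$.
\end{Lemma}

\begin{proof}
Define $\xi$ from $U$ by (\ref{xiJ}). By (\ref{key}) it solves $m\cdot\nabla\xi=n\cdot\ell-\nabla_\perp\cdot J$. In case (i) this determines all components of $\xi$ recursively, so $\xi=\xi_n$ and $g=g_n$. In case (ii) it determines all but the top component, which does not enter $J$.

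For a trigonometric polynomial $f$, the difference
\[
f(x')(1+\partial_n\xi)-f(x)=\partial_n\int_0^\xi f(x+\zeta n)\,d\zeta
\]
has mean value zero. For $f=(m\cdot\ell)\ex^{-i\nu U}$ we have $f(x')(1+\partial_n\xi)=(m\cdot\ell+\partial_n\,m\cdot J)\,\ex^{-i\nu n\cdot x}$. The mean value of this is the expression (\ref{Psi}).
\end{proof}

\subsection{From the free data to the triad}\label{s4.2}

Let $X=(t,x)$ and $\mathsf X=it+x\cdot\tau$. Given $q$, we define a spinor valued function of $X$ and $\lambda$ by
\begin{equation}\label{mu}
\mu(\lambda)=\mathsf X\lambda+\int_\pm d^3k'\;\frac{\alpha(k')}{i\nu'}\,\ex^{i\nu'U_{n'}(X)}\;\check\lambda'\,\frac{(\lambda'^\dagger\lambda)^2}{[\lambda',\lambda]} .
\end{equation}
Here $k'=\nu'n'$, the unit spinor $\lambda'$ belongs to $n'$, and for unit $\lambda$
\[
U_n=\lambda^\dagger\mu(\lambda),\qquad W_n=[\lambda,\mu(\lambda)]/\sqrt2 .
\]
In components, (\ref{mu}) reads
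\begin{equation}\label{UW}
\begin{pmatrix}U_n\\W_n\end{pmatrix}=\begin{pmatrix}n\cdot x+it\\m\cdot x\end{pmatrix}+\int_\pm d^3k'\;\frac{\alpha(k')}{i\nu'}\,\ex^{i\nu'U_{n'}}\begin{pmatrix}G\\\tilde G\end{pmatrix},
\end{equation}
where
\begin{equation}\label{GG}
G=(\lambda'^\dagger\lambda)^2\,\frac{\overline{[\lambda',\lambda]}}{[\lambda',\lambda]},\qquad \tilde G=\frac{(\lambda'^\dagger\lambda)^3}{\sqrt2\,[\lambda',\lambda]} .
\end{equation}
The first row is a closed equation for $U$, which we solve by iteration. Let $(\vartheta,\varphi)$ be polar angles of $n$ about $n'$. Up to a constant phase $G=\cos^2(\vartheta/2)\,\ex^{-2i\varphi}$, and $|\tilde G|=\cos^3(\vartheta/2)/(\sqrt2\sin(\vartheta/2))$. Therefore
\begin{equation}\label{Gbound}
|G|\le1,\qquad\av|\tilde G|=\frac{3\pi}{8\sqrt2}<1,\qquad \av G=\av(nG)=0 .
\end{equation}

We now define three closed 2-forms on spacetime,
\begin{equation}\label{Sigma}
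\Sigma^j=3i\av\big(\bar m^j\,dU_n\wedge dW_n\big).
\end{equation}
For $q=0$ they equal $\Sigma_0^j=\frac12\epsilon_{jkl}\,dx^k\wedge dx^l-dt\wedge dx^j$. The map $\Phi:(q,Y)\mapsto e$ is defined by pulling them back to a slice:
\begin{equation}\label{Phi}
\omega^j=X_Y^*\Sigma^j,\qquad X_Y(x)=\big(Y^0(x),\,x+\vec Y(x)\big).
\end{equation}

\begin{Lemma}\label{le3}
As series in $q$, we have $m_j\Sigma^j=i\,dU_n\wedge dW_n$, and $\Sigma^j\wedge\Sigma^k$ is proportional to $\delta^{jk}$. For real $q$ the $\Sigma^j$ are real.
\end{Lemma}

\begin{proof}
By multilinearity we may take $q=\sum_I\varepsilon_I\alpha_I\,\bar m_I\otimes\bar m_I\,\ex^{ik_I\cdot x}$ with $k_I=\nu_In_I$. Then
\[
\mu=\mathsf X\lambda+\sum_Ic_I(X)\,\Gamma_I(\lambda),\qquad c_I=\varepsilon_I\alpha_I\,\ex^{i\nu_IU_{n_I}}/(i\nu_I).
\]
Each $\Gamma_I$ is rational and homogeneous of degree one in $\lambda$. Its only singularity is a simple pole at $\lambda\propto\lambda_I$, with residue along $\check\lambda_I$.

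Write $\mu=c_I\Gamma_I+\mu'$. The singular part of $d\mu_1\wedge d\mu_2$ at $\lambda_I$ is $dc_I\wedge d[\Gamma_I,\mu']$. Since $[\check\lambda_I,\mu']=-\lambda_I^\dagger\mu'$, its residue is a multiple of $dc_I\wedge d(\lambda_I^\dagger\mu'(\lambda_I))$. This vanishes, because $\varepsilon_I^2=0$ makes $c_I$ a function of $\lambda_I^\dagger\mu'(\lambda_I)$.

Hence $d\mu_1\wedge d\mu_2$ is a quadratic polynomial in $\lambda$, which we write as $-i[\lambda,\tau_j\lambda]\,\tilde\Sigma^j$. For unit $\lambda$ we have $\mu=U_n\lambda+\sqrt2\,W_n\check\lambda$, so that $m_j\tilde\Sigma^j=i\,dU_n\wedge dW_n$. Averaging against $3\bar m^j$ gives $\tilde\Sigma=\Sigma$. It follows that $m_jm_k\,\Sigma^j\wedge\Sigma^k=0$ for all null $m$, so the trace free part of $\Sigma^j\wedge\Sigma^k$ vanishes.

For real $q$ and $X$, the substitution $\lambda'\to\check\lambda'$ in (\ref{mu}) shows, order by order, that $\mu(\check\lambda)=-\check\mu(\lambda)$. Since $[\check\lambda,\tau\check\lambda]=-\overline{[\lambda,\tau\lambda]}$, the $\Sigma^j$ are real.
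\end{proof}

\subsection{The inversion theorem}

\begin{Theorem}\label{th1}
The series $\Psi$ and $\Phi$ are inverse to each other and preserve reality. If $3\rho\le\sigma$, each of them converges on the ball $\|\cdot\|_\sigma\le\rho$ and maps it into the ball $\|\cdot\|_{\sigma-3\rho}\le11\rho$. If $36\rho\le\sigma$, both compositions are defined on the first ball and equal the identity there.
\end{Theorem}

\begin{proof}
Appendix \ref{appA} shows that $\mj\Psi_{\sigma-3\rho}$ and $\mj\Phi_{\sigma-3\rho}$ are at most $11\rho$ whenever $\int\ex^{\sigma|k|}\phi\le\rho$. This gives the convergence statements, and it remains to prove the identity of series.

We evaluate $\Psi\circ\Phi$ on a sum of $r$ waves. Each is either a wave of $Y$ or a wave of $q$ with a single term of (\ref{TT}). Let $U=n\cdot x+g$ and $W=m\cdot x+\tilde g$ be the pull-backs of $U_n$ and $W_n$ by $X_Y$. They are defined, and $g,\tilde g$ are test fields, whenever $n$ differs from the directions $n_I$ of the waves of $q$. By Lemma \ref{le3} the triad $\Phi(q,Y)$ has $L=i\nabla U\times\nabla W$. Hence
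\begin{equation}\label{LUW}
LU=LW=0 .
\end{equation}

\emph{Recovery of $Y$.} By Lemma \ref{le2}(i) we have $g=g_n$ for all but finitely many $n$. By (\ref{UW}),
\[
g=n\cdot\vec Y+iY^0+\sum_IG(n,n_I)\;c_I\circ X_Y .
\]
The last relation in (\ref{Gbound}) shows that the second formula in (\ref{Psi}) returns $Y$.

\emph{Recovery of $q$.} Choose $n$ with $k_1+\dots+k_r=\nu n$. Then $n$ differs from all $n_I$, unless $r=1$ and the input is a wave of $q$ with $n_1=n$. Leave that case aside for the moment. By (\ref{LUW}) we have $m\cdot\ell=L(m\cdot x)=-L\tilde g$, and so
\[
(m\cdot\ell)\,\ex^{-i\nu U}=-\partial_a\big(L^a\,\tilde g\,\ex^{-i\nu U}\big).
\]
This is the divergence of a trigonometric polynomial and has mean value zero. By Lemma \ref{le2}(ii) the top component of $\alpha$ vanishes, as it should.

In the remaining case we may assume that the wave has $\lambda'=(1,0)$. With $c=\varepsilon_1\alpha\,\ex^{i\nu(z+it)}$,
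\[
\mu_1=(z+it)\lambda_1+(x-iy)\lambda_2,\qquad \mu_2=(x+iy)\lambda_1+(it-z)\lambda_2+\frac{c\,\lambda_1^2}{i\nu\lambda_2}.
\]
The change of $d\mu_1\wedge d\mu_2$ from its flat value is $c\,\lambda_1^2\,d(x-iy)\wedge d(z+it)$. As $\bar m'\cdot[\lambda,\tau\lambda]=\sqrt2\lambda_1^2$, this means
\[
\Sigma^j-\Sigma_0^j=ic\,\bar m'^j\,d(\bar m'\cdot x)\wedge d(z+it).
\]
At $t=0$, using $i\bar m'\times\hat z=\bar m'$, we get $e^a_j=c\,\bar m'^a\bar m'_j$. For this triad (\ref{Psi}) returns $\alpha$.

We have shown that $\Psi\circ\Phi={\rm id}$. At each $k$ the transverse tensors $\hat e$ form a space of dimension six, and so do the pairs $(\hat q,\hat Y)$. Hence the linear part of $\Phi$ is invertible, and Lemma \ref{le1}(i) gives $\Phi\circ\Psi={\rm id}$. Finally, $\Phi$ preserves reality by Lemma \ref{le3}, and therefore so does its inverse.
\end{proof}

\section{Reduced phase space dynamics}\label{s5}

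From now on we fix $\sigma>0$. We call a real field \emph{small} if its norm at width $\sigma$ is at most $\rho$, where $\rho/\sigma$ is below a sufficiently small absolute constant. Each step below lowers the width by at most a constant multiple of $\rho$, and there are boundedly many steps. So all fields have width $\sigma-O(\rho)$, which we do not display. Invertibility is meant up to this loss of width, as in Theorem \ref{th1}.

\subsection{Dynamics without gauge fixing}\label{s5.1}

Let $e=\Phi(q,Y)$ be small. We define momenta $p$ and $P$, with $p$ transverse, symmetric and trace free, by
\begin{equation}\label{lift}
\langle p,\delta q\rangle+\langle P,\delta Y\rangle=\big\langle A,\,D\Phi\,(\delta q,\delta Y)\big\rangle .
\end{equation}

\begin{Theorem}\label{th2}
For small $e$, the map $(E,A)\mapsto(q,p;Y,P)$ is an invertible canonical transformation. There is a real $4\times4$ matrix field $M$, depending on $E$ only, such that $M-1$ and $M^{-1}-1$ have entries in $\mathcal F$ and the following holds. Let $N-N_\infty\in\mathcal F$ with $N_\infty$ constant, and write $M^{-1}N=N_\infty+Z'$. Then
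\begin{equation}\label{main}
C[N]=-\big\langle p,\,(N^0_\infty\curl+N^a_\infty\partial_a)\,q\big\rangle-\langle P,Z'\rangle .
\end{equation}
In particular $P_\mu=-C_\nu M^\nu{}_\mu$, so the constraints are equivalent to $P=0$. The fields $q$ and $p$ are Dirac observables, and the physical Hamiltonian is
\begin{equation}\label{hfree}
h=-\int d^3x\;p\cdot\curl q=\int_\pm d^3k\;\nu\,\pi(k)\,\alpha(k),
\end{equation}
where $\pi_\pm(k)=(2\pi)^3\,\hat p^j_a(-k)\,\bar m^a\bar m_j$ is the momentum conjugate to $\alpha_\pm(k)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{le1}(iv), $D\Phi$ and $D\Psi$ are bounded at positive and at negative widths, with a loss $O(\rho)$. They are mutually inverse at positive width by Theorem \ref{th1}, and hence at negative width by density. So their transposes are mutually inverse maps between momenta. Equation (\ref{lift}) says that the symplectic potential is preserved.

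Let $Z$ be a spacetime vector field along the slice $X_Y$, and put $\theta^j=-X_Y^*(\iota_Z\Sigma^j)$. Contract the relation $\Sigma^j\wedge\Sigma^k\propto\delta^{jk}$ with $Z$ and pull it back. This gives $\theta^j\wedge\omega^k+\theta^k\wedge\omega^j\propto\delta^{jk}$. By (\ref{alg}) it follows that $\theta^j=\theta^j(N)$, where $N=MZ$ depends pointwise and linearly on $Z$.

For $q=Y=0$ we find $\theta^j=Z^0dx^j+\epsilon_{jkl}\,dx^kZ^l$, so $M=1$. Appendix \ref{appA} shows that in general $\|M-1\|\le\frac12$. Thus $M^{-1}-1$ also has entries in $\mathcal F$, and $Z=M^{-1}N$ has the form $N_\infty+Z'$ with $Z'\in\mathcal F$.

Now move the slice along $Z$. Since $\Sigma^j$ is closed, Cartan's formula gives
\[
\delta\omega^j=d\,X_Y^*(\iota_Z\Sigma^j)=-d\theta^j(N),
\]
which is the flow (\ref{flow}). The part $Z'$ of this motion is the variation $\delta Y=Z'$ at fixed $q$. For the constant part we use (\ref{UW}). Translating $X$ by a constant $Z$ has the same effect on $dU_n$ and $dW_n$ as the replacement
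\begin{equation}\label{transl}
\alpha(k)\to\alpha(k)\,\ex^{i\nu(n\cdot\vec Z+iZ^0)} .
\end{equation}
Its generator is $Z^0\curl+Z^a\partial_a$. Altogether,
\begin{equation}\label{push}
\delta_NE=D\Phi\,\big((N^0_\infty\curl+N^a_\infty\partial_a)\,q,\;Z'\big).
\end{equation}
Since $C[N]=-\langle A,\delta_NE\rangle$, equations (\ref{lift}) and (\ref{push}) give (\ref{main}). The remaining statements are the cases $N_\infty=0$ and $N_\infty=(1,0,0,0)$.
\end{proof}

The new constraints $P_\mu$ commute with each other, and $q,p$ have canonical brackets. The structure functions of the original algebra all come from the matrix $M$.

\begin{Corollary}
(i) The pair $(q,p)$ is constant along gauge trajectories on the constraint surface whose triads are small. Two such points with the same $(q,p)$ are joined by a gauge trajectory. In this sense the observables are complete.

(ii) The small $C^1$ solutions of (\ref{flow}) with $N_\infty=(1,0,0,0)$ are exactly the small curves of the form
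\begin{equation}\label{sol}
e(t)=\Phi\big(\ex^{t\curl}q_0,\;Y(t)\big),
\end{equation}
with $Y(t)$ an arbitrary $C^1$ curve of norm $O(\rho)$. On the constraint surface $p(t)=\ex^{-t\curl}p_0$. Every small initial triad has a solution for $|t|\le\sigma-O(\rho)$.

(iii) If a solution stays small for all $t\ge0$, then $\alpha_-=0$. Conversely, small data with $\alpha_-=0$ have a solution for all $t\ge0$, and $q(t)\to0$. A solution which stays small for all $t\in\R$ has $q=0$, so it consists of slices of flat space.
\end{Corollary}

\begin{proof}
(i) The first claim follows from (\ref{main}) with $N_\infty=0$ and $P=0$. For the second, interpolate $Y$ linearly at fixed $q,p$ and $P=0$. This curve is generated by $N=M\dot Y\in\mathcal F$.

(ii) Applying $D\Psi$ to (\ref{push}) gives $\dot q=\curl q$ and $\dot Y=Z'$. The first equation has the unique solution $\alpha(t)=\ex^{-\nu t}\alpha(0)$, as one sees by restricting to bounded sets of $k$. Conversely, (\ref{sol}) solves (\ref{flow}) with $N=M(N_\infty+\dot Y)$. The evolution of $p$ follows from (\ref{hfree}). For the time of existence take $Y$ constant and use $\|\ex^{t\curl}q\|_{s-|t|}\le\|q\|_s$.

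(iii) By Theorem \ref{th1} the norm of $q(t)$ is bounded along a small solution. Since $\alpha_-(t)=\ex^{|k|t}\alpha_-(0)$, this forces $\alpha_-=0$. In the same way, boundedness for $t\le0$ forces $\alpha_+=0$. If $\alpha_-=0$, the norm of $q(t)$ decreases to zero, and (\ref{sol}) with constant $Y$ is defined for all $t\geq0$.
\end{proof}

A related splitting of boundary data by frequency, for hyperk\"ahler metrics on compact manifolds with boundary, was studied in \cite{FLS}.

\subsection{Dynamics in the MLA-ETTA gauge}\label{s5.2}

In this gauge $\ell=m^3v$, where $m^3=-\sqrt2\,\lambda_1\lambda_2$ is the third component of $m$. So $\alpha$ contains a factor $m^3$, which we divide out. We define a divergence free vector field $w=\Psi_z(v)$ by
\begin{equation}\label{Psiz}
\hat w(k)=\sum_\pm\beta\,\bar m,\qquad \beta=\frac{\alpha}{m^3}=m\cdot\hat v+i\nu\,m\cdot\Big[\int_0^{\xi_n}v(x+\zeta n)\,d\zeta\Big]^\wedge .
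\end{equation}
To linear order $w=v$. For the inverse we replace (\ref{mu}) by
\begin{equation}\label{muz}
\mu(\lambda)=\mathsf X\lambda+\int_\pm d^3k'\;\frac{\beta(k')}{i\nu'}\,\ex^{i\nu'U_{n'}(X)}\;\check\lambda'\,\frac{m^3(\lambda)}{[\lambda',\lambda]},
\end{equation}
and we define $U_n$, $W_n$ and $\Sigma^j$ from it as before. Let $\Phi_z(w)$ be the field $e_3$ that $\Sigma^3$ induces on the slice $t=0$.

\begin{Theorem}\label{th3}
The series $\Psi_z$ and $\Phi_z$ are inverse to each other, preserve reality, and obey the bounds of Theorem \ref{th1}. For small $v$, the canonical transformation $w=\Psi_z(v)$, $\varpi=D\Phi_z(w)^TA^3$ takes the Hamiltonian (\ref{hBT}) to
\[
h=-\int d^3x\;\varpi\cdot\curl w .
\]
For small $v(0)$, the equations of motion of \cite{BT} are solved for $|t|\le\sigma-O(\rho)$ by
\begin{equation}\label{solz}
v(t)=\Phi_z\big(\ex^{t\curl}\,\Psi_z(v(0))\big),\qquad A^3(t)=D\Psi_z(v(t))^T\,\ex^{-t\curl}\,\varpi(0).
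\end{equation}
Every small $C^1$ solution has this form.
\end{Theorem}

\begin{proof}
The kernels (\ref{GG}) are replaced by
\[
G=m^3\,\frac{\overline{[\lambda',\lambda]}}{[\lambda',\lambda]},\qquad \tilde G=\frac{m^3\,\lambda'^\dagger\lambda}{\sqrt2\,[\lambda',\lambda]} .
\]
Since $|m^3|\le1/\sqrt2$, they obey $|G|\le1$ and $\av|\tilde G|\le\frac12\av\cot(\vartheta/2)=\pi/4$. Also $|\hat\ell|\le|\hat v|$. Appendix \ref{appA} uses nothing else, so the bounds of Theorem \ref{th1} carry over.

With $\alpha=m^3\beta$, the integrands of (\ref{mu}) and (\ref{muz}) have the same pole and residue. The proof of the two algebraic identities of Lemma \ref{le3} therefore applies unchanged. At $\lambda=(1,0)$ and $\lambda=(0,1)$ the integral in (\ref{muz}) vanishes. Hence $\Sigma^1\pm i\Sigma^2$ take their flat values, and every slice of constant $t$ carries a triad in the MLA-ETTA gauge.

We next repeat the recovery of $q$ in the proof of Theorem \ref{th1}. Apart from the single wave, it used only Lemma \ref{le3}. For the single wave, (\ref{mu}) and (\ref{muz}) differ by a term linear in $\lambda$. Such a term is a complex displacement $Y$ of the slice, and this does not contribute to $\alpha$. So $\Psi_z\circ\Phi_z={\rm id}$. The linear parts are the identity, and Lemma \ref{le1}(i) gives $\Phi_z\circ\Psi_z={\rm id}$. The series $\Psi_z$ preserves reality because $\Psi$ does, and hence so does $\Phi_z$.

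By (\ref{transl}), the slice at time $t$ carries $v(t)=\Phi_z(\ex^{t\curl}w)$. As in the proof of Theorem \ref{th2}, this curve obeys (\ref{flow}) with $\theta^j(N)=-\iota_{\partial_t}\Sigma^j$. Since $\Sigma^1$ and $\Sigma^2$ are flat, $\theta^1=dx$ and $\theta^2=dy$. By Section \ref{s2.2} this means
\[
V(\Phi_z(w))=D\Phi_z(w)\,\curl w .
\]
Pairing with $A^3$ gives the stated form of $h$. Applying $D\Psi_z$ shows that every small $C^1$ solution has $\dot w=\curl w$. The momentum then obeys $\dot\varpi=-\curl\varpi$, and (\ref{solz}) follows.
\end{proof}

\section{Conclusion and Outlook}\label{s6}

Near flat space, the $U(1)^3$ model is canonically equivalent to a free field together with four embedding variables whose momenta vanish. The self-interaction and the non-locality of the MLA-ETTA Hamiltonian can thus be removed by a change of variables. In the gauge $Y=0$ the physical Hamiltonian is local, quadratic and rotation invariant. By (\ref{hfree}) it is a sum of dilation generators, one for each mode.

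This suggests quantising the variables $(q,p;Y,P)$. The constraints then say that states do not depend on $Y$, so operator constraint and reduced phase space quantisation start from the same algebra. The flow $\ex^{t\curl}$ is also complete on fields with compactly supported Fourier transform. These would be natural labels for the states of \cite{T}. We have not constructed $E=\delta+\Phi(q,Y)$ as an operator, and we make no claim that such a quantisation is equivalent to those of \cite{TV,T,RT}.

Three classical questions remain. The first is to include the $1/r$ tail of the triad, for which the norm (\ref{norm}) diverges logarithmically. The second is the three-torus. Our kernels are free of small denominators, but zero modes and non-generic momenta then need a separate treatment. The third is the continuation of the transforms to large data.

\appendix
\section{Estimates}\label{appA}

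Let $\Theta(s)=\int d^3k\,\ex^{s|k|}\phi(k)$, and assume $\Theta(\sigma)\le\rho\le\sigma/3$. Put $s_1=\sigma-\sqrt2\rho$ and $s_2=\sigma-2\sqrt2\rho$, so that $s_2\ge\sigma-3\rho$. Recall that for $e$ and $q$ the function $\phi$ stands for the Fourier transform divided by $|k|$.

\subsection{The transform $\Psi$}

We have $|\hat\ell|\le|\hat e|$. Since $k\cdot\hat\ell=0$, also $|n\cdot\hat\ell|\le|\hat\ell|\,|k_\perp|/|k|$. With $|m\cdot k|=|k_\perp|/\sqrt2$ this gives
\[
\frac{|n\cdot\hat\ell|}{|m\cdot k|}\le\sqrt2\,\frac{|\hat e|}{|k|},\qquad\frac{|k_\perp\cdot\hat J|}{|m\cdot k|}\le\sqrt2\,|\hat J| ,
\]
uniformly in $n$. The series (\ref{xiJ}) for $J$ gives
\[
\mj J_s\le\sum_{l\ge1}\frac{\mj\xi_s^l}{l!}\int d^3k\,|k|^l\,\ex^{s|k|}\phi=\Theta(s+\mj\xi_s)-\Theta(s).
\]
So the right side of the first recursion in (\ref{rec}) has majorant at most $\sqrt2\,\Theta(s+\mj\xi_s)$. Lemma \ref{le1}(iii) yields $\mj\xi_{s_1}\le\sqrt2\rho$.

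By (\ref{Psi}), each $\alpha_\pm/|k|$ has majorant at most $\Theta(s_1)+\mj J_{s_1}\le\rho$. Hence $\mj q_{s_1}\le2\rho$. Lemma \ref{le1}(ii) and (iii), applied to the second recursion in (\ref{rec}), give $\mj g_{s_2}\le\sqrt2\rho$. Since $|(-i,3n)|=\sqrt{10}$, we obtain
\[
\mj\Psi_{s_2}\le(2+\sqrt{20})\,\rho<7\rho .
\]

\subsection{The inverse $\Phi$}

Write the pull-backs of $U_n$ and $W_n$ as $n\cdot x+g_n$ and $m\cdot x+\tilde g_n$. By (\ref{UW}),
\[
g_n=n\cdot\vec Y+iY^0+\int_\pm d^3k'\;G\,\frac{\alpha(k')}{i\nu'}\,\ex^{ik'\cdot x}\,\ex^{i\nu'g_{n'}} .
\]
We use $|G|\le1$, $|n\cdot\hat{\vec Y}+i\hat Y^0|\le\sqrt2\,|\hat Y|$ and $|\alpha_+|+|\alpha_-|\le\sqrt2\,|\hat q|$. The right side then has majorant at most $\sqrt2\,\Theta(s+\mj g_s)$. So $\mj g_{s_1}\le\sqrt2\rho$.

The formula for $\tilde g_n$ is the same, with $m\cdot\vec Y$ as first term and $\tilde G$ in place of $G$. For $\tilde g$ we form the majorant with the mean over $n$ instead of the supremum. Then $\av|\tilde G|\le1$ gives $\mj{\tilde g}_{s_1}\le\sqrt2\rho$.

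By (\ref{Sigma}) and (\ref{Phi}),
\[
e_j=\curl f^j,\qquad f^j=3i\av\big[\bar m^j\,(g_n\,m-\tilde g_n\,n-\tilde g_n\nabla g_n)\big].
\]
Each term contains $\tilde g$ at most once, so the mean over $n$ suffices. Lemma \ref{le1}(ii) with $\delta=\sqrt2\rho$ gives $\mj{\nabla g}_{s_2}\le1/\ex$. As $|\hat e|/|k|\le|\hat f|$, we conclude that
\[
\mj\Phi_{s_2}\le3\sqrt2\,(2+1/\ex)\,\rho<11\rho .
\]

\subsection{The matrix $M$}

Displace the slice by a constant complex vector $Z$ with $\sqrt2|Z|\le\delta$. By (\ref{transl}) this amounts to replacing $q$ by a field whose norm at width $\sigma-\delta$ is no larger than $\|q\|_\sigma$. The integral terms in (\ref{UW}), evaluated on the displaced slice, are therefore holomorphic in $Z$. Their majorants at width $s_1-\delta$ are at most $\sqrt2\rho$. In particular $\Sigma^j$ is an analytic form near the slice.

By Cauchy's estimate, the spacetime derivatives of these terms along the slice have majorants $O(\rho/\delta)$. For $\delta\geq\rho$, the components of $(\Sigma^j-\Sigma_0^j)\circ X_Y$ thus have norm $O(\rho/\delta)$ in $\mathcal F_s$, with $s=\sigma-O(\rho)-\delta$. The same holds for $\nabla Y$ and for the components of $e$.

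By (\ref{alg}), $M$ is a polynomial in these quantities divided by $\det E$, and $M=1$ when they vanish. Since $\mathcal F_s$ is a Banach algebra, $\|M-1\|_s=O(\rho/\delta)$ for small $\rho/\delta$. Taking $\delta$ to be a large fixed multiple of $\rho$ gives $\|M-1\|_s\le\frac12$.

\end{document}
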